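\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Permanent Is the Only Hard Immanant\\ That Can Be Approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
The permanent of a 0--1 matrix is hard to compute, but it can be approximated efficiently. We show that no other hard immanant shares this property. Let $b(\lambda)$ be the number of boxes outside the first column of a partition $\lambda\ne(n)$ of~$n$. If $b(\lambda)$ grows at least like a power of~$n$, then it is $\#\mathsf P$-hard to find the sign of the $\lambda$-immanant of a 0--1 matrix, or to estimate its absolute value within a factor of~$n$. If $b(\lambda)$ tends to infinity at any computable rate, then both problems are $\#\mathsf W[1]$-hard. Since bounded $b(\lambda)$ is known to be easy, this gives a dichotomy for approximating immanants. It also extends Curticapean's dichotomy for exact evaluation to 0--1 matrices.
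\end{abstract}

\section{Introduction}

Each irreducible character $\chi_\lambda$ of the symmetric group~$S_n$ defines an \emph{immanant}
\[
\imm_\lambda(A)=\sum_{\pi\in S_n}\chi_\lambda(\pi)\prod_{i=1}^n A_{i,\pi(i)}.
\]
The partition $(1^n)$ gives the determinant and $(n)$ gives the permanent. For which $\lambda$ can one efficiently approximate the immanant of a 0--1 matrix?

The two extreme cases are encouraging. The determinant is easy. The permanent of a 0--1 matrix is $\#\mathsf P$-hard by Valiant's theorem~\cite{valiant}, but Jerrum, Sinclair, and Vigoda~\cite{jsv} found a fully polynomial randomized approximation scheme (FPRAS) for it.

For the shapes in between, most of what is known concerns exact evaluation. Let $b(\lambda)$ be the number of boxes outside the first column of~$\lambda$. Hartmann~\cite{hartmann} gave a polynomial-time algorithm for bounded $b(\lambda)$. Hardness for various shapes was proved in~\cite{burgisser,brylinski,mertens-moore}, and Curticapean~\cite{curticapean} then showed that every reasonable family with unbounded $b(\lambda)$ is hard. His reduction uses negative matrix entries. For 0--1 matrices, Mikl\'os and Riener~\cite{miklos-riener} proved that exact evaluation is hard when $\lambda$ contains a large domino-tileable region and satisfies some further conditions. To our knowledge, 0--1 matrices had not been treated for all shapes, and no classification was known for approximation.

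We settle both questions with one reduction. A \emph{weak oracle} for~$\lambda$ accepts $n\times n$ matrices $A$ with entries in $\{0,1\}$, and is of one of two kinds. The first kind returns the sign of $\imm_\lambda(A)$. The second returns a number between $|\imm_\lambda(A)|/n$ and $n|\imm_\lambda(A)|$.

\begin{theorem}
\label{thm:main}
There are a constant $C$ and a deterministic algorithm with the following property. The input is a bipartite graph $G$ with $m\ge2$ vertices on each side, an integer $1\le k\le m$, and a partition $\lambda\ne(n)$ of~$n$ such that
\[
n\ge m^C\qquad\text{and}\qquad b(\lambda)\ge Ck^2.
\]
Using a weak oracle for~$\lambda$ of either kind, the algorithm counts the $k$-edge matchings of~$G$ in time polynomial in~$n$.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $\lambda(n)$ be a partition of~$n$ that is computable in time polynomial in~$n$, with $\lambda(n)\ne(n)$ for all large~$n$. Consider the problems of finding the value of $\imm_{\lambda(n)}(A)$, finding its sign, and estimating its absolute value within a factor of~$n$, for a 0--1 matrix~$A$.
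\begin{enumerate}
\item If $b(\lambda(n))$ is bounded, then all three can be solved in polynomial time.
\item If $b(\lambda(n))\ge g(n)$ for a computable, nondecreasing, unbounded function~$g$, then all three are $\#\mathsf W[1]$-hard.
\item If $b(\lambda(n))\ge n^\epsilon$ for some $\epsilon>0$ and all large~$n$, then all three are $\#\mathsf P$-hard. In particular, there is no FPRAS unless $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.
\end{enumerate}
\end{corollary}

Hardness here refers to Turing reductions. Part~1 is Hartmann's theorem. For Part~2, take the least $n\ge m^C$ with $g(n)\ge Ck^2$ and $\lambda(n)\ne(n)$. Then Theorem~\ref{thm:main} gives a fixed-parameter reduction from counting $k$-matchings in bipartite graphs, which is $\#\mathsf W[1]$-hard~\cite{curticapean-marx}. For Part~3, take $k=m$ and apply Valiant's theorem.

The main difficulty is that cancellation must come from the character alone, and we have little control over a general character value. We therefore build digraphs in which the cycles that carry information are long. Long cycles restrict the possible rim-hook removals enough to give exact formulas, and they leave room for gadgets that simulate large weights.

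Section~\ref{sec:background} collects what we need about partitions and characters, and Section~\ref{sec:sketch} outlines the reduction. The case analysis occupies Sections~\ref{sec:many} and~\ref{sec:few}.

\section{Background}
\label{sec:background}

The facts quoted without proof in this section can be found in \cite[Chapter~2]{james-kerber} and \cite[Chapter~I]{macdonald}.

\subsection{Hooks, Cores, and Quotients}

A \emph{line} of a Young diagram is a row or a column. We write $a(\lambda)$ for the number of boxes outside the first row.

Call the integers $\lambda_i-i$ ($i\ge1$) \emph{beads}, and call all other integers \emph{gaps}. The boxes of~$\lambda$ correspond to the pairs $y<x$ in which $y$ is a gap and $x$ is a bead. The bead specifies the row, the gap specifies the column, and the hook length is $x-y$. If $\lambda$ has Frobenius coordinates $(\alpha_1,\dots,\alpha_r\mid\beta_1,\dots,\beta_r)$, then the nonnegative beads are the~$\alpha_i$ and the negative gaps are the numbers $-\beta_i-1$.

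Fix $T\ge2$. A \emph{$T$-box} is a box whose hook length is divisible by~$T$, and the \emph{$T$-weight} $w$ is the number of $T$-boxes. Removing $w$ rim hooks of length~$T$ leaves the \emph{$T$-core}~$\kappa$. The beads and gaps in the residue classes modulo~$T$ define partitions $\lambda^{(0)},\dots,\lambda^{(T-1)}$, which form the \emph{$T$-quotient}. The boxes of the quotient correspond to the $T$-boxes of~$\lambda$, and this correspondence preserves the properties of sharing a row and of sharing a column.

\begin{lemma}
\label{lem:lines}
Let $T,T'\le R$ be distinct primes and let $K$ be a positive integer. If $\min(a(\lambda),b(\lambda))>75K^2R^5$, then for some $S\in\{T,T'\}$, every line of~$\lambda$ misses at least $K$ of the $S$-boxes.
\end{lemma}

\begin{proof}
Suppose that for each of the two primes, some line misses fewer than $K$ of the corresponding boxes. Then there is a set $E$ of at most $2K$ integers that contains the bead or the gap of every $T$-box and every $T'$-box.

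Put $L=(2K+2)TT'$, and suppose that $r>L+2K$. Then there are a bead $x\ge L$ and a gap $y<0$, both outside~$E$. At least $2K+2$ integers $z$ strictly between them satisfy $z\equiv y\pmod T$ and $z\equiv x\pmod{T'}$. Choose one outside~$E$. If $z$ is a bead, then $(y,z)$ is a $T$-box, and otherwise $(z,x)$ is a $T'$-box. Both contradict the choice of~$E$. Hence $r\le L+2K\le5KR^2$.

Row $i\le r$ contains at least $\lfloor\alpha_i/T\rfloor-(r-1)$ of the $T$-boxes, which is more than $K$ if $\alpha_i\ge7KR^3$. The same holds for column~$i$ and~$\beta_i$. Two lines share at most one box, so at most one line contains more than $K$ of the $T$-boxes. Thus all Frobenius coordinates except possibly the largest are less than $7KR^3$. The largest is $\alpha_1$ or~$\beta_1$, so
\[
\min(a(\lambda),b(\lambda))\le r+2r\cdot7KR^3\le75K^2R^5.\qedhere
\]
\end{proof}

\subsection{Character Values}

We regard characters as functions of cycle types, so that $\chi_\lambda(\mu)=\langle s_\lambda,p_\mu\rangle$. For a hook,
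\begin{equation}
\label{eq:hook}
\chi_{(\alpha\mid\beta)}(\mu)=(-1)^\beta\,[u^\beta]\,\frac{\prod_i(1-u^{\mu_i})}{1-u}.
\end{equation}

Let $\Psi=\prod_i s_{\lambda^{(i)}}$, and let $\psi$ be the corresponding character of~$S_w$, which is induced from a Young subgroup. A classical consequence of the Murnaghan--Nakayama rule is that for all $\mu\vdash w$ and $\rho\vdash|\kappa|$,
\begin{equation}
\label{eq:quotient}
\chi_\lambda(T\mu\cup\rho)=\varepsilon\,\psi(\mu)\,\chi_\kappa(\rho).
\end{equation}
Here $T\mu$ has parts $T\mu_i$, and the sign $\varepsilon$ depends only on $\lambda$ and~$T$.

For a partition $\mu$ of $M\le w$, put $\hat\psi(\mu)=\psi(\mu\cup1^{w-M})/\psi(1^w)$. Note that $|\hat\psi(\mu)|\le1$. We write $(w)_M=w(w-1)\cdots(w-M+1)$.

\begin{lemma}
\label{lem:denominator}
The number $(w)_M\,\hat\psi(\mu)$ is an integer.
\end{lemma}

\begin{proof}
Let $w_i=|\lambda^{(i)}|$. The formula for an induced character expresses $\hat\psi(\mu)$ as a sum over the ways to distribute the cycles of~$\mu$ among the~$\lambda^{(i)}$. If $\lambda^{(i)}$ receives cycles of type $\mu^i\vdash M_i\le w_i$, then the summand is
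\[
\frac1{(w)_M}\prod_i (w_i)_{M_i}\frac{\chi_{\lambda^{(i)}}(\mu^i\cup1^{w_i-M_i})}{\chi_{\lambda^{(i)}}(1^{w_i})}.
\]
The size of the class $\mu^i\cup1^{w_i-M_i}$ divides $(w_i)_{M_i}$. Each factor of the product is therefore an integer, by the integrality of central characters.
\end{proof}

\begin{lemma}
\label{lem:positive}
If every line of~$\lambda$ misses at least $3q$ of the $T$-boxes, then $\langle\Psi,s_{21}^q\,p_1^{w-3q}\rangle>0$.
\end{lemma}

\begin{proof}
View the quotient as one disconnected skew shape, with Schur function~$\Psi$. A skew shape of three boxes that do not lie in one line has Schur function $s_{21}$, $s_2s_1$, $s_{11}s_1$, or~$s_1^3$. Each of these contains~$s_{21}$. Since Littlewood--Richardson coefficients are nonnegative, it suffices to remove $q$ such triples in succession.

Before each removal, every line still misses at least three boxes. If there are two removable corners, then remove both, followed by any removable box. Otherwise the shape is a rectangle with at least two rows and two columns, and we remove its corner and the two adjacent boxes.
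\end{proof}

\section{High-Level Structure of the Reduction}
\label{sec:sketch}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. Taking $C$ large ensures that $n$ is large, and that each fixed polynomial in $m$ and $\log n$ appearing below is smaller than the power of~$n$ to which we compare it.

We identify a 0--1 matrix with a digraph in which loops are allowed. Its immanant is the sum of $\chi_\lambda$ over the cycle covers. There are two constructions.
\begin{enumerate}
\item If $b(\lambda)>n^{1/5}$, then we choose a large prime~$T$ and use~\eqref{eq:quotient}. The quotient carries the counting problem, and the core supplies a minus sign.
\item If $b(\lambda)\le n^{1/5}$, then cycles longer than $b(\lambda)$ behave as they do in a determinant. We use them to simulate weights of either sign.
\end{enumerate}

In both constructions the oracle is used only to find ratios. The method of searching for the zero of a linear function is due to Aaronson~\cite{aaronson} and Goldberg and Jerrum~\cite{goldberg-jerrum}; see also Goldberg and Guo~\cite{goldberg-guo}. We need the following form of it.

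\begin{lemma}
\label{lem:search}
Let $0\le P\le H$ and $1\le P'\le H$ be unknown integers, where the integer $H$ is known, and put $s=17n^2H^2$. Suppose that for each integer $0\le t\le sH+1$, we can efficiently construct a 0--1 matrix of order~$n$ whose immanant is, up to a known sign,
\[
\gamma\,(sP-tP'+\eta_t),
\]
where $\gamma\ne0$ is independent of~$t$ and $|\eta_t|\le1/2$. Then a weak oracle lets us find $P/P'$ in time polynomial in $n$ and $\log H$.
\end{lemma}

\begin{proof}
Put $\tau=sP/P'\in[0,sH]$. It suffices to confine $\tau$ to an interval of length at most~$8n^2$. This confines $P/P'$ to an interval of length less than $1/(2H^2)$, and continued fractions then recover it.

With a sign oracle, the query $t=sH+1$ reveals the sign of~$\gamma$. Any other query tells us either that $t\le\tau+1/2$ or that $t\ge\tau-1/2$, so bisection succeeds.

With the other kind of oracle, note that $f(t)=|sP-tP'+\eta_t|/P'$ is within $1/2$ of $|t-\tau|$. Suppose that $\tau$ lies in a known interval with integer endpoints and length $\ell>8n^2$. Query $O(n^2)$ integers in this interval, including the endpoints, with spacing at most $\delta=\lceil\ell/(8n^2)\rceil$. One of them has $f(t)\le\delta$. Hence the point $t^*$ that receives the smallest answer has $f(t^*)\le n^2\delta$, and $|t^*-\tau|\le n^2\delta+1$. The new interval has length at most $2n^2\delta+2\le2\ell/3$, and we repeat.
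\end{proof}

\section{Many Boxes Outside the First Column}
\label{sec:many}

In this section we assume that $b(\lambda)>n^{1/5}$. Add $m-k$ vertices to each side of~$G$, and join each of them to all original vertices on the other side. The resulting graph $G'$ has $q\le2m$ vertices on each side. Its number of perfect matchings, which we denote by $\operatorname{pm}(G')$, is $(m-k)!^2$ times the number of $k$-matchings of~$G$. So it suffices to compute $\operatorname{pm}(G')$. We may assume that we have found one perfect matching of~$G'$, since otherwise the answer is zero.

\subsection{Finding a Minus Sign in the Core}

\begin{definition}
An odd prime $T$ is \emph{good} if the $T$-core of~$\lambda$ has at least four boxes and at least two rows.
\end{definition}

\begin{lemma}
\label{lem:good}
The number of primes $T\ge n^{1/31}$ that are not good is bounded by an absolute constant.
\end{lemma}

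\begin{proof}
For any partition~$\nu$, put $\delta(\nu)=\binom{|\nu|}2-\sum_{(i,j)\in\nu}(j-i)$. The contents $j-i$ in a rim hook are consecutive integers, so $\delta(\lambda)\equiv\delta(\kappa)\pmod T$ for odd~$T$. If $T$ is not good, then $\delta(\kappa)\in\{0,2,3,6\}$. Since $\lambda\ne(n)$, we have $n\le\delta(\lambda)\le n^2$. So $T$ divides one of four fixed positive integers, each at most~$n^2$.
\end{proof}

The next lemma produces two small character values of opposite sign. In its main case we start from the principal hook lengths and transfer boxes from one to the next. Chow and Paulhus~\cite[Section~4.1]{chow-paulhus} used classes of this kind to recover the shapes of principal hooks. We compose permutations from right to left.

\begin{lemma}
\label{lem:twosigns}
Let $\kappa$ have at least four boxes and at least two rows. In polynomial time we can find $\pi\in S_{|\kappa|}$, a cycle~$c$, a point~$p$, and $d\in\{1,2\}$ such that
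\[
\chi_\kappa(\pi)=\pm1,\qquad \chi_\kappa(\pi c)=-d\,\chi_\kappa(\pi),
\]
and $c$ fixes $p$ but moves $\pi^{-1}(p)$.
\end{lemma}

\begin{proof}
Write $\kappa=(\alpha_1,\dots,\alpha_r\mid\beta_1,\dots,\beta_r)$, and let $\pi$ have cycle lengths $h_i=\alpha_i+\beta_i+1$. There is only one rim hook of length~$h_1$, and removing it deletes $\alpha_1$ and~$\beta_1$. By induction, $\chi_\kappa(\pi)=(-1)^{\beta_1+\dots+\beta_r}$.

Suppose that $r=1$, so that $\beta_1\ge1$. Cut $\pi$ into arcs of lengths $1$, $\beta_1$, and~$\alpha_1$, omitting the last if $\alpha_1=0$, and close each arc into a cycle. The result is $\pi c$ for a cycle $c$ of length two or three. By~\eqref{eq:hook}, its character value is $-d\chi_\kappa(\pi)$, where $d=2$ if $\alpha_1=\beta_1$ and $d=1$ otherwise.

Suppose that $r\ge2$. Cut an arc of $\beta_{r-1}-\beta_r$ points out of the cycle of length $h_{r-1}$ and insert it into the cycle of length~$h_r$. The result is $\pi c$ for a 3-cycle~$c$, and the two new lengths are
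\[
g=\alpha_{r-1}+\beta_r+1,\qquad g'=\alpha_r+\beta_{r-1}+1.
\]
Both are less than $h_{r-1}$. The first $r-2$ rim-hook removals are forced as before. By Giambelli's formula and~\eqref{eq:hook}, the terms with two power-sum factors in the Schur function of the remaining shape are
\[
(-1)^{\beta_{r-1}+\beta_r}\left(\frac{p_{h_{r-1}}p_{h_r}}{h_{r-1}h_r}-\frac{p_gp_{g'}}{gg'}\right).
\]
Thus $\chi_\kappa(\pi c)=-d\chi_\kappa(\pi)$, where $d=2$ if $g=g'$ and $d=1$ otherwise.

In both cases some cycle of~$\pi$ contains a point moved by~$c$ and a point fixed by~$c$. For $r=1$ this holds because $|\kappa|\ge4$. For $r\ge2$ it holds because $c$ moves only two points of the cycle of length $h_{r-1}\ge3$. That cycle contains a suitable~$p$.
\end{proof}

\subsection{Simulating Weights}

Fix a good prime~$T$, with associated $\kappa$, $w$, and~$\psi$.

\begin{definition}
A \emph{template} is a digraph $\Gamma$ on $\{1,\dots,N\}$ with a positive integer \emph{length} $\ell_i$ at each vertex, such that every directed cycle has total length divisible by~$T$, and $\sum_i\ell_i=MT$ for an integer $M\le\min(w,N)$. For a cycle cover $\sigma$ of~$\Gamma$, let $T\mu(\sigma)$ list the total lengths of its cycles. For a matrix $A$ supported on the arcs of~$\Gamma$, put
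\[
Q(A)=\sum_\sigma\hat\psi(\mu(\sigma))\prod_iA_{i,\sigma(i)}.
\]
\end{definition}

\begin{lemma}
\label{lem:simulate}
Let $A$ be an integer matrix supported on a template. Assume that its entries have absolute value less than~$2^B$, that all its negative entries lie in one row, and that every $\ell_i\ge(B+2)^2+4$. In polynomial time we can construct a 0--1 matrix of order~$n$ with immanant $\gamma Q(A)$, where $\gamma\ne0$ depends only on $\lambda$ and~$T$.
\end{lemma}

\begin{proof}
We replace vertex~$i$ of the template by a \emph{site} with $\ell_i$ vertices.

\emph{Weights.} Put $r=B+2$. A site consists of $r$ layers followed by a directed path, called its tail. Each layer is a directed cycle on $\mathbb Z/r\mathbb Z$. For $0\le u<r$, let \emph{route~$u$} be the path that goes around a layer from $u$ to $u-1$. Add an arc from the end of route~$u$ in each layer to the start of route~$v$ in the next layer whenever $v<u$ or $u=v=0$. Add arcs from all vertices of the last layer to the start of the tail. Arcs between sites will end only in first layers.

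A cycle cover enters any vertex set as often as it leaves it. The tail is entered exactly once, so each layer is entered exactly once, and is therefore traversed by a single route. In particular, the layers and the tail are covered by one path. By induction on the number of layers, there are $2^{u-1}$ such paths that start with route~$u$, for $1\le u<r$. By joining a vertex to a suitable subset of the first layer, we can thus give it any number of ways from $0$ to $2^{B+1}-1$ to continue through the site.

If row~$i$ is not the exceptional row, then we join the end of the tail of site~$i$ to each site~$j$ in $A_{ij}$ ways.

\emph{Signs.} Let $i_0$ be the exceptional row, chosen arbitrarily if $A$ is nonnegative. Add $|\kappa|$ new vertices, and take $\pi,c,p,d$ on them from Lemma~\ref{lem:twosigns}. Let $x\to y\to z$ be the last three vertices of the tail of site~$i_0$. Define
\[
g=(p\;y\;z),\qquad \pi_+=(x\;y\;z)\,\pi,\qquad \pi_-=g\,\pi_+c\,g^{-1}.
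\]
Put $p'=\pi^{-1}(p)$. Since $g$ commutes with~$c$,
\[
\pi_+^{-1}\pi_-=(p'\;x\;y)\,(z\;y\;p)\,c.
\]
The first two cycles share only the point~$y$, so their product is a cycle. That cycle shares only $p'$ with~$c$. Hence $\pi_+^{-1}\pi_-$ is a single cycle, and so the digraph formed by the arcs of $\pi_+$ and~$\pi_-$ has no cycle covers other than $\pi_+$ and~$\pi_-$.

Insert all arcs of this digraph except the two that end at~$x$. These are $z\to x$ from $\pi_+$ and $p\to x$ from~$\pi_-$. Use $z$ and~$p$ as the exits of site~$i_0$. A cycle cover enters this gadget only at~$x$, so it uses exactly one exit. If it uses~$z$, then it contains the path $x\to y\to z$ and cycles of the same type as~$\pi$. If it uses~$p$, then it contains the path $x\to z\to p$ and cycles of the same type as~$\pi c$. Either way, the path through the site has $\ell_{i_0}$ vertices.

If $A_{i_0j}\ge0$, join $z$ to site~$j$ in $dA_{i_0j}$ ways. Otherwise, join $p$ to site~$j$ in $|A_{i_0j}|$ ways. In both cases the number of ways, multiplied by the value of $\chi_\kappa$ on the cycles inside the gadget, is $d\chi_\kappa(\pi)A_{i_0j}$.

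\emph{Padding.} Add $w-M$ isolated directed cycles of length~$T$, which brings the number of vertices to $wT+|\kappa|=n$. By~\eqref{eq:quotient}, the immanant is $\varepsilon\,d\,\chi_\kappa(\pi)\,\psi(1^w)\,Q(A)$.
\end{proof}

One signed row is enough to evaluate $Q$ exactly.

\begin{lemma}
\label{lem:evaluate}
There is an absolute constant $C_0$ with the following property. Suppose that a template has all $\ell_i\ge C_0(N\log n)^2$, and that we know a cycle cover $\sigma_0$ with $\mu(\sigma_0)=(1^M)$. Let $A$ be supported on the template, with entries in $\{0,\dots,N\}$. Then a weak oracle lets us compute $Q(A)$ in time polynomial in~$n$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the permutation matrix of~$\sigma_0$, and fix an integer $y$ with $4N^3\le y\le4N^3+N$. Form $A_j$ by adding the first $j$ rows of~$A$ to the corresponding rows of~$y\Pi$. Then $Q(A_0)=y^N$. Since $|\hat\psi|\le1$ and the row sums of~$A$ are at most~$N^2$,
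\[
|Q(A_j)-y^N|\le(y+N^2)^N-y^N\le(e^{1/4}-1)\,y^N<y^N/3.
\]
By Lemma~\ref{lem:denominator}, each $(w)_MQ(A_j)$ is therefore a positive integer, and it is at most $H=2(ny)^N$.

The matrices $A_j$ and $A_{j-1}$ differ only in row~$j$, and $Q$ is linear in that row. Hence $sQ(A_j)-tQ(A_{j-1})$ is the value of~$Q$ at a matrix that is nonnegative outside row~$j$. For $s$ and $t$ as in Lemma~\ref{lem:search}, its entries have $O(N\log n)$ bits, so Lemma~\ref{lem:simulate} applies if $C_0$ is large. Lemma~\ref{lem:search} now yields $Q(A_j)/Q(A_{j-1})$.

Multiplying these ratios gives $Q(y\Pi+A)$. This is a polynomial of degree at most~$N$ in~$y$, so we can interpolate and set $y=0$.
\end{proof}

\subsection{The Case $a(\lambda)\le n^{1/5}$}

By Lemma~\ref{lem:good} and the prime number theorem, we can find a good prime $T\in[n^{1/4},2n^{1/4}]$. Every hook outside the first row has length at most $a(\lambda)<T$. So the quotient is a single row, and $\psi$ is the trivial character. The first row exceeds the second by at least $n-2a(\lambda)$, which gives $w\ge q$.

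Take the complete digraph with loops on $q$ vertices as the template, with all lengths equal to~$T$. Then $Q$ is the permanent. Lemma~\ref{lem:evaluate}, applied to the biadjacency matrix of~$G'$ with $\sigma_0$ the identity, gives $\operatorname{pm}(G')$.

\subsection{The Case $a(\lambda)>n^{1/5}$}

Put $R=n^{1/30}$ and $K=4q^2$. By Lemma~\ref{lem:good}, there are two good primes in $[R/2,R]$. Since $75K^2R^5<n^{1/5}$, Lemma~\ref{lem:lines} shows that for one of them, say~$T$, every line misses at least $K$ of the $T$-boxes. In particular $w\ge K$.

As in Curticapean's reduction~\cite{curticapean}, we replace each edge by a gadget in which one-way passages cancel. We choose the gadget so that the surviving terms form a Schur-positive function, to which Lemma~\ref{lem:positive} applies.

Let $E$ be the edge set of~$G'$, and let $\ell=\lfloor T/2\rfloor$. The template contains the left vertices of~$G'$, with length~$\ell$, and the right vertices, with length $T-\ell$. For each edge~$uv$, where $u$ is on the left, add four vertices $u',v',c,c'$ of lengths $T-\ell,\ell,T,T$ respectively. Put loops at $c$ and~$c'$, and add the arcs
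\[
u\rightleftarrows u'\rightleftarrows v'\rightleftarrows v,\qquad u\to c\to v,\qquad v\to c'\to u.
\]
Let $A(x)$ give weight $x$ to the arcs $c\to v$ and $c'\to u$, and weight $1$ to all other arcs.

Every loop and every 2-cycle has total length~$T$. Any other cycle visits left and right vertices of~$G'$ alternately, and the connecting pieces have length~$T$. So this is a template, with $M=q+3|E|\le K$ and $N=2q+4|E|$. Our perfect matching gives a cover $\sigma_0$ by loops and 2-cycles. Lemma~\ref{lem:evaluate} computes $Q(A(x))$ for $x=0,\dots,N$. The degree in~$x$ is at most~$N$, so interpolation gives $Q(A(-1))$.

To identify this number, we compute
\[
F=\sum_\sigma p_{\mu(\sigma)}\prod_iA(-1)_{i,\sigma(i)}.
\]
A cover treats $u'$ and $v'$ in one of four ways: as the cycle $(u'\,v')$, as the two cycles $(u\,u')(v\,v')$, as a path from $u$ to~$v$, or as a path from $v$ to~$u$. Each of $c$ and $c'$ is a loop or lies on its path. We group these possibilities according to how they use $u$ and~$v$.
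\begin{itemize}
\item If neither $u$ nor $v$ is used, then the gadget contributes $p_1^3$.
\item If there is just one passage, from $u$ to~$v$, then it goes through $u',v'$ with weight~$1$, or through $c$ with weight~$-1$. Both choices add length $T$ to the surrounding cycle and leave two cycles of length~$T$. So they cancel. The same is true in the other direction.
\item Otherwise the gadget supplies the incoming and outgoing arcs of both $u$ and~$v$. The choice $(u\,u')(v\,v')(c)(c')$ contributes~$p_1^4$. The three choices with a passage in each direction contribute $-p_3p_1$, $-p_3p_1$, and~$p_3p_1$. The total is $p_1(p_1^3-p_3)=3p_1s_{21}$.
\end{itemize}
After cancellation, the edges of the third kind form a perfect matching. Hence $F=\operatorname{pm}(G')\,3^qs_{21}^q\,p_1^{M-3q}$, and
\[
Q(A(-1))=\operatorname{pm}(G')\cdot\frac{3^q\,\langle\Psi,s_{21}^q\,p_1^{w-3q}\rangle}{\psi(1^w)}.
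\]
The fraction is positive by Lemma~\ref{lem:positive}, and it depends only on $\lambda$, $T$, and~$q$. We find it by running the same procedure on a graph consisting of $q$ disjoint edges. Dividing gives $\operatorname{pm}(G')$.

\section{Few Boxes Outside the First Column}
\label{sec:few}

It remains to treat $b=b(\lambda)\le n^{1/5}$. Write the conjugate of~$\lambda$ as $(n-b,\nu)$, where $\nu\vdash b$. Expanding the Jacobi--Trudi determinant along its first row gives $s_{(n-b,\nu)}=\sum_j(-1)^jh_{n-b+j}\,s_{\nu/(1^j)}$. Therefore
\begin{equation}
\label{eq:column}
\chi_\lambda(\pi)=\sgn(\pi)\sum_{\mathcal C}\theta(\mathcal C),
\end{equation}
where $\mathcal C$ ranges over the sets of cycles of~$\pi$. Here $\theta(\mathcal C)=(-1)^j\chi_{\nu/(1^j)}(\mathcal C)$ if $\mathcal C$ has total length $b-j\le b$, and $\theta(\mathcal C)=0$ otherwise. Note that $\theta(\mathcal C)$ is an integer of absolute value at most~$b!$.

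\subsection{Simulating a Determinant}

\begin{lemma}
\label{lem:determinant}
Let $D$ be a digraph with vertex set~$V$ and adjacency matrix~$X$, and let $Z$ be an integer matrix indexed by~$V$. Suppose that
\[
|V|+C_1b\sum_{i,j}\log^2\bigl(1+|Z_{ij}-X_{ij}|\bigr)\le n/2,
\]
where $C_1$ is a suitable absolute constant. In polynomial time we can construct a 0--1 matrix of order~$n$ whose immanant is, up to a known sign,
\begin{equation}
\label{eq:packing}
\sum_{\mathcal C}\theta(\mathcal C)\sgn(\mathcal C)\det Z[V\setminus\mathcal C].
\end{equation}
The sum is over sets of vertex-disjoint cycles of~$D$, and $Z[V\setminus\mathcal C]$ is the principal submatrix on the vertices they do not cover.
\end{lemma}

\begin{proof}
For each nonzero entry of $Z-X$, attach to~$D$ an acyclic network of new nodes leading from $i$ to~$j$, such that
\[
\sum_{\text{paths}}(-1)^{\text{number of new nodes on the path}}=Z_{ij}-X_{ij}.
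\]
To contribute $\pm2^h$, use $h$ layers of two nodes followed by one or two layers of one node, with all arcs between consecutive layers. An entry with $B$ bits then needs $O(B^2)$ nodes.

Replace each new node by a directed cycle on $b+1$ vertices, with incoming arcs attached to its first vertex and outgoing arcs attached to its last. Put the remaining vertices, of which there are at least $n/2>b$, on one isolated cycle.

A cycle cover determines a permutation $\sigma$ of~$V$. It passes from $i$ to $\sigma(i)$ along an arc of~$D$ or along a network path, and the unused nodes form their own cycles. Each node used lowers the number of cycles by one. So, apart from a fixed known factor, the sign of the cover is $\sgn(\sigma)$ times $-1$ for each node used.

Only cycles made entirely of arcs of~$D$ can contribute to~$\mathcal C$ in~\eqref{eq:column}, since all others are longer than~$b$. Fix~$\mathcal C$. Each step $i\to j$ outside~$\mathcal C$ then has total weight $X_{ij}+(Z_{ij}-X_{ij})=Z_{ij}$. Summing over the rest of~$\sigma$ gives~\eqref{eq:packing}.
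\end{proof}

\subsection{Counting Matchings}

We claim that for some $T\in\{2,3\}$, the $T$-weight $w$ of~$\nu$ is at least~$2k$. If $\min(a(\nu),b(\nu))>72900k^2$, this follows from Lemma~\ref{lem:lines} with $R=3$ and $K=2k$. Otherwise the first row or column of~$\nu$ exceeds the second by at least $b-145800k^2\ge4k$, so we can take $T=2$.

Let $M_j$ be the number of $j$-matchings of~$G$, so that $M_0=1$. We compute $M_j/M_{j-1}$ for $j=1,\dots,k$, stopping if some $M_j$ is zero. We apply Lemma~\ref{lem:search} with $P=M_j$, $P'=M_{j-1}$, and $H=m^{2k}$. With $s$ and $t$ as in that lemma, put
\[
W=m^2s+sH+1,\qquad Y=2k\,b!\,W^k.
\]
Give each edge $e$ of~$G$ the weight $y_e=sY$, and add one isolated edge of weight~$-tY$. Define $D$ and $Z$ from this weighted graph as follows.
\begin{itemize}
\item Each vertex $u$ of the graph is a vertex of~$D$, with $Z_{uu}=1$.
\item For each edge $e$ at~$u$, the digraph $D$ has a directed $T$-cycle through $u$ and a new vertex~$u_e$. If $T=3$, then the third vertex is also new, and its diagonal entry in~$Z$ is~$1$.
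\item For each edge $e=uv$ there is an isolated vertex $o_e$ of~$D$. The block of~$Z$ indexed by $u_e,o_e,v_e$ is
\[
\begin{pmatrix}0&1&0\\0&y_e&1\\1&0&0\end{pmatrix}.
\]
\item As padding, $D$ has $w-2j$ isolated $T$-cycles and $b-wT$ isolated loops.
\end{itemize}
All other entries of~$Z$ are zero.

There are $O(b+m^2)$ vertices and $O(b+m^2)$ nonzero entries of $Z-X$. These entries are $\pm1$, except for the $O(m^2)$ weights~$y_e$, which have $O(b\log n)$ bits because $b\ge Ck^2$. The expression to be bounded in Lemma~\ref{lem:determinant} is thus $O(m^2b^3\log^2n)$, which is less than~$n/2$.

Consider a nonzero term of~\eqref{eq:packing}. The set $\mathcal C$ contains all the padding, whose rows in~$Z$ vanish. The displayed block contributes $1$ if $\mathcal C$ covers neither $u_e$ nor~$v_e$, contributes $0$ if it covers exactly one, and contributes $y_e$ if it covers both. Since the cycles of~$\mathcal C$ are disjoint, the edges of the last kind form a matching. If this matching has $i$ edges, then $\mathcal C$ has total length $b-2(j-i)T$, so $i\le j$. Hence \eqref{eq:packing} equals
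\[
\sum_{i=0}^j\theta_i\,Y^is^{i-1}(sM_i-tM_{i-1}),
\]
where $M_{-1}=0$ and the integers $\theta_i$ are independent of~$t$ and satisfy $|\theta_i|\le b!$. Moreover, $\theta_j=\pm\chi_\nu(T^w\cup1^{b-wT})$. By~\eqref{eq:quotient} this is, up to sign, a product of two character degrees, so it is nonzero.

The terms with $i<j$ have total absolute value at most $k\,b!\,Y^{j-1}W^k=Y^j/2$. So the hypothesis of Lemma~\ref{lem:search} holds with $\gamma=\theta_jY^js^{j-1}$, and we obtain $M_j/M_{j-1}$. The product of these ratios is~$M_k$. This proves Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The shape $(n)$ escapes the reduction of Section~\ref{sec:many} because all of its cores are single rows. By Lemma~\ref{lem:good}, every other shape has many cores that supply a minus sign. In particular, moving one box is enough: approximation is already $\#\mathsf P$-hard for $(n-1,1)$.

Our gadgets depend on the directions of their arcs, and the proof says nothing about symmetric 0--1 matrices. It would be interesting to know whether Corollary~\ref{cor:main} holds for undirected graphs. We also make many adaptive queries, and we do not know for which families the problem of deciding whether $\imm_\lambda(A)=0$ for a 0--1 matrix is $\mathsf{C_=P}$-complete under many-one reductions.

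\end{document}
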